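\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{remark}
\newtheorem{re}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\Pp}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sm}{S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{Orthogonal decompositions of $\mathfrak{sp}_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The simple Lie algebra $\spl_6$ over an algebraically closed field of
characteristic other than $2$ and $3$ is not an orthogonal sum of Cartan
subalgebras. This settles the smallest case of the Winnie-the-Pooh problem.
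\end{abstract}

\maketitle

\section{Introduction}

An \emph{orthogonal decomposition} of a simple Lie algebra expresses it as a
direct sum of Cartan subalgebras which are pairwise orthogonal for the Killing
form. The notion goes back to Thompson \cite{Th}, who used such a decomposition
of $\mathfrak e_8$ to build an integral lattice for his sporadic group. The best
known examples come from gradings, such as the Pauli grading on $\sll_p$ and the
Jordan gradings on $\mathfrak g_2$, $\mathfrak f_4$, $\mathfrak e_6$ and
$\mathfrak e_8$. They also appear in quantum theory, since the orthogonal
decompositions of the compact algebra $\mathfrak{su}_n$ are the complete systems
of mutually unbiased bases of $\mathbb C^n$ \cite{BSTW}.

A.\,I.~Kostrikin, I.\,A.~Kostrikin and Ufnarovskii began a systematic study in
1981 \cite{KKU}, and its results are collected in \cite{KT}. Every complex simple
Lie algebra has an orthogonal decomposition, except possibly $\sll_n$ when $n$ is
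not a prime power and $\spl_{2n}$ when $n$ is not a power of $2$. These are
conjectured to be true exceptions, and the question is known as the
\emph{Winnie-the-Pooh problem}. Its first two cases are $\spl_6$ and $\sll_6$.
The negative results that we know of all assume something more. For instance,
Torstensson \cite{To} showed with computer algebra that $\spl_6$ has no
decomposition of monomial type, and results on unbiased bases concern only
decompositions defined over the compact form.

To the best of our knowledge, then, no complex simple Lie algebra has been proved
to lack an orthogonal decomposition. We prove this for the smallest candidate.
Throughout, $\F$ is an algebraically closed field of characteristic different
from $2$ and $3$.

\begin{te}\label{te_Lie}
The Lie algebra $\spl_6(\F)$ has no orthogonal decomposition.
\end{te}

We deduce it from a result on Jordan algebras, in which spans of complete systems
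of primitive idempotents replace Cartan subalgebras.

\begin{te}\label{te_Jordan}
A simple Jordan algebra of degree three over $\F$ has an orthogonal decomposition
if and only if its dimension is $9$ or $27$. The four cases are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Coordinates & Dimension & Decomposition & Given by\\
\hline\hline
$\F$ & $6$ & none & \\
\hline
$\F\times\F$ & $9$ & $4$ summands & a $\Z_3^2$-grading\\
\hline
quaternions & $15$ & none & \\
\hline
octonions & $27$ & $13$ summands & a $\Z_3^3$-grading\\
\hline
\end{tabular}
\end{center}
\end{te}

The new case is the third row. It also shows that $\mathbb H^3$ does not have
seven mutually unbiased bases. Chterental and \DJ okovi\'c \cite{CD} proved that
$\mathbb H^n$ has at most $2n+1$ and that this bound is attained for $n=2$, while
Cohn, Kumar and Minton \cite{CKM} constructed a complete system of thirteen in
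the octonionic plane. We do not settle the problem for $\sll_6$, nor for
$\spl_{2n}$ with $n>3$.

One step of the argument resembles the method of Draper and Viruel for the fine gradings on
$\mathfrak e_6$ \cite{DV}. They locate a small non-toral quasitorus, such as
$\Z_3^2$, place its generators in the normalizer of a maximal torus, and compute
with the part of the torus fixed by the resulting Weyl group element. An
orthogonal decomposition need not be a grading and need not have any symmetry, so
no quasitorus is available for the whole of it. However, in the Jordan algebra of
dimension $15$ \emph{each pair} of summands comes from a non-toral $\Z_3^2$. If
one summand is fixed, each of the other six is therefore described by an element
of order three in the normalizer of a torus. That element fixes a one-dimensional
subtorus, whose tangent vector we call the \emph{axis} of the summand.

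The rest of the argument studies these six axes. Completeness of the
decomposition gives identities for sums over the summands, as is usual for
unbiased bases (see \cite{MRW}). They force the components of the axes to lie in
three planes, and then to satisfy incompatible fractional linear relations. We
use neither positivity nor a computer.

The paper is organized as follows. Section~\ref{sec_gen} passes from the Lie
algebra to the Jordan algebra and describes a pair of orthogonal summands.
Section~\ref{sec_desc} recalls the two decompositions in the table, writes down
the equations of a decomposition in dimension $15$, and derives both theorems
from Proposition~\ref{pr_axes}. That proposition is proved in
Section~\ref{sec_tech}.

\section{Generalities}\label{sec_gen}

\subsection{Notions about orthogonal decompositions}

By a Cartan subalgebra of $\spl_6$ we mean the Lie algebra of a maximal torus,
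which is the usual notion in characteristic zero. A \emph{frame} of a simple
Jordan algebra of degree three is a set of three nonzero orthogonal idempotents.
Its \emph{Cartan subspace} is the plane of traceless elements in its span. Two
frames are \emph{orthogonal} if their Cartan subspaces are orthogonal for the
trace form. An \emph{orthogonal decomposition} of the algebra is a decomposition
of its traceless part as a direct sum of pairwise orthogonal Cartan subspaces.

Let $V$ be a six-dimensional vector space with a symplectic form $\la\ ,\ \ra$,
and let $X\mapsto X^*$ be the adjoint on $\End V$. Then
$\spl_6=\{X\mid X^*=-X\}$, and its Killing form is $8\tr(XY)$. The simple Jordan
algebra of degree three and dimension $15$ is
\[
\J=\{X\in\End V\mid X^*=X\},\qquad (X|Y)=\tfrac12\tr(XY).
\]
We write $\J_0$ for its traceless part. Let $v\otimes w$ be the operator
$z\mapsto\la z,w\ra v$, which has trace $\la v,w\ra$ and adjoint $-w\otimes v$.
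The operators $v\wedge w=v\otimes w-w\otimes v$ span $\J$, and
\begin{equation}\label{eq_form}
(v\wedge w\,|\,v'\wedge w')=\la v,v'\ra\la w,w'\ra-\la v,w'\ra\la w,v'\ra .
\end{equation}

A basis $v,w$ of a plane in $V$ is \emph{symplectic} if $\la v,w\ra=1$, and then
$v\wedge w$ is the orthogonal projection onto that plane. A frame of $\J$
consists of the projections $e_a$ associated with an orthogonal decomposition
$V=\bigoplus_{a\in\Z_3}V_a$ into planes. We have $(e_a|e_b)=\delta_{ab}$, and two
frames $(e_a)$, $(e'_b)$ are orthogonal if and only if $(e_a|e'_b)=\frac13$ for
all $a,b$.

\subsection{From the Lie algebra to the Jordan algebra}

The following reduction is a form of the relation between decompositions of
$\spl_{2n}$ and of $\sll_{2n}$ (compare \cite{KT}). We include a proof.

\begin{pr}\label{pr_reduction}
If $\spl_6$ has an orthogonal decomposition, then so does $\J$.
\end{pr}

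\begin{proof}
Let $\mathfrak h_0,\dots,\mathfrak h_6$ be the summands. Pairing opposite weight
spaces of $\mathfrak h_i$ in $V$ gives a frame $(e_{i,a})$. The subalgebra
$\mathfrak h_i$ has a basis $(t_{i,a})$, where $t_{i,a}$ has eigenvalues $\pm1$
on the image of $e_{i,a}$ and vanishes on its kernel. The $21$ elements
$t=t_{i,a}$ form an orthogonal basis of $\spl_6$ with $\tr t^2=2$. Hence
$\sum_t\tr(tY)\,t=Y-Y^*$ for every $Y\in\End V$. For $X=v\otimes w$ and $z\in V$
this gives
\[
\sum_t tXtz=\sum_t\tr\bigl(t(z\otimes w)\bigr)\,tv=(z\otimes w+w\otimes z)v
=(\tr X)z+X^*z .
\]
By linearity, $\sum_t tXt=X$ for all $X\in\J_0$.

A self-adjoint operator on a symplectic plane is a scalar, so
$t_{i,a}Xt_{i,a}=(X|e_{i,a})e_{i,a}$ for $X\in\J$. Therefore
$D_i(X)=\sum_at_{i,a}Xt_{i,a}$ defines the orthogonal projection of $\J_0$ onto
the Cartan subspace of the $i$th frame, and $\sum_iD_i$ is the identity of
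$\J_0$. As $\dim\J_0=14$, the sum of the seven images is direct. Applying
$\sum_iD_i$ to an element of the $k$th image now shows that $D_iD_k=0$ for
$i\ne k$.
\end{proof}

\subsection{Structure of a pair of orthogonal frames}

Fix a primitive cube root of unity $\omega$. The next lemma is the analogue over
$\F$ of the uniqueness of the quaternionic Hadamard matrix of order three
\cite{CD}.

\begin{lm}\label{le_pair}
Let $V=\bigoplus V_a=\bigoplus U_b$ be two orthogonal frames. There are
symplectic bases $x^a,y^a$ of the planes $V_a$ such that $U_b$ is spanned by
$\sum_a\omega^{ab}x^a$ and $\sum_a\omega^{-ab}y^a$. The Cartan subspace of the
second frame has the basis
\[
w=\sum_a x^a\wedge y^{a+1},\qquad w'=\sum_a x^{a+1}\wedge y^a,
\]
and $(w|w)=(w'|w')=0$, $(w|w')=3$.
\end{lm}

\begin{proof}
If $v,v'$ is a symplectic basis of $U_b$, then
$\la e_av,e_av'\ra=(e_a|v\wedge v')=\frac13$. So $\sqrt3\,e_a\colon U_b\to V_a$
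is an isomorphism of symplectic planes. Use these maps for $b=0$ to identify each
$V_a$ with $U_0$, and then for $a=0$ to identify each $U_b$ with $U_0$. They
become elements $h_{ab}\in\mathrm{SL}(U_0)$ with $h_{a0}=h_{0b}=1$.

The block matrix $(h_{ab})/\sqrt3$ is symplectic. Orthogonality to its first row
and to its first column shows that each other row and column of $(h_{ab})$ has
sum zero. With $h=h_{11}$, we get $h_{12}=h_{21}=-1-h$ and $h_{22}=h$. Since
$1=\det(1+h)=2+\tr h$, the eigenvalues of $h$ are $\omega$ and $\omega^{-1}$, and
$h_{ab}=h^{ab}$. A symplectic basis of eigenvectors of $h$ gives the required
bases. The projection onto $U_b$ is then $\frac13(1+\omega^{-b}w+\omega^bw')$,
and the products follow from \eqref{eq_form}.
\end{proof}

The set of planes $\{U_b\}$ does not change if, for all $a$ at once, we apply a
\emph{rescaling} or the \emph{swap}:
\[
(x^a,y^a)\mapsto(\lambda\omega^{na}x^a,\lambda^{-1}\omega^{-na}y^a)\quad
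(\lambda\in\F^*,\ n\in\Z_3),\qquad (x^a,y^a)\mapsto(y^a,-x^a).
\]

\begin{re}\label{re_quasitorus}
Let $T\subset\mathrm{Sp}(V)$ be the maximal torus which is diagonal in these
bases. The map $\tau\colon x^a\mapsto x^{a+1}$, $y^a\mapsto y^{a+1}$ normalizes
$T$, and the subgroup $T^{\la\tau\ra}$ fixed by $\tau$ is a one-dimensional torus
with centralizer $\mathrm{GL}_3$. The element $\tau$ and the rescaling with
$\lambda=n=1$ generate the non-toral subgroup $\Z_3^2$ of
$\mathrm{GL}_3/T^{\la\tau\ra}=\mathrm{PGL}_3$. This subgroup induces the Pauli
grading on the subalgebra $M_3(\F)^+$ of $\J$ fixed by $T^{\la\tau\ra}$, and each
of the two Cartan subspaces is a sum of two homogeneous components. Under the
isomorphism $\sll(V_a)\cong\Sym^2V_a$, the Lie algebra of $T^{\la\tau\ra}$ is
spanned by $(x^0y^0,\,x^1y^1,\,x^2y^2)$. This is the \emph{axis} of the pair.
Rescalings fix it and the swap changes its sign.
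\end{re}

\section{Description of the decompositions}\label{sec_desc}

\subsection{The decompositions given by gradings}\label{sub_gradings}

The algebra $M_3(\F)^+$ has a $\Z_3^2$-grading, and the Albert algebra has a
$\Z_3^3$-grading, in which every homogeneous component is spanned by an element
$X$ with $X^3=1$ (see \cite{DM} and \cite[Chapter~5]{EK}). If $X$ has degree
$g\ne0$, then $1,X,X^2$ span a subalgebra isomorphic to $\F^3$, so $X$ and $X^2$
span a Cartan subspace. The trace form pairs the component of degree $g$ only
with that of degree $-g$. Thus the subgroups of order three of the grading group
index an orthogonal decomposition, with $4$ and $13$ summands respectively.

\subsection{The equations in dimension $15$}

Assume from now on that $\J$ has an orthogonal decomposition. Let
$V=\bigoplus V_a$ be one of its seven frames. For the other frames,
$j=1,\dots,6$, choose $x_j^a,y_j^a,w_j,w_j'$ as in Lemma~\ref{le_pair}. We may
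rescale or swap the data of each $j$ separately. The letters $a,b,c$ will denote
the three elements of $\Z_3$, with $b=a+1$ and $c=a+2$.

For two indices $j,k$ put
\[
p_a=\la x_j^a,y_k^a\ra,\quad s_a=\la x_k^a,y_j^a\ra,\quad
q_a=\la x_j^a,x_k^a\ra,\quad r_a=\la y_j^a,y_k^a\ra .
\]
Both bases of $V_a$ are symplectic, so $p_as_a+q_ar_a=1$. Computing the products
of $w_j,w_j'$ with $w_k,w_k'$ by \eqref{eq_form}, we obtain
\begin{align}
q_ar_b+q_br_c+q_cr_a&=q_br_a+q_cr_b+q_ar_c=0&&\text{for all }j,k,\label{eq_q}\\
p_as_b+p_bs_c+p_cs_a&=p_bs_a+p_cs_b+p_as_c=0&&\text{for }j\ne k.\label{eq_p}
\end{align}

We regard $\F^6$ as the algebra of functions of $j$, with the sum
$\Sm(f)=\sum_jf_j$ and the nondegenerate bilinear form $\Sm(fg)$. For $v\in V_a$
define $\bx(v),\by(v)\in\F^6$ by
\[
\bx(v)_j=\la v,x_j^a\ra,\qquad \by(v)_j=\la v,y_j^a\ra .
\]
The twelve elements $w_j,w_j'$ form a basis of $\Pp=\bigoplus_aV_a\wedge V_{a+1}$,
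which is the orthogonal complement of the first frame in $\J$. Hence
\begin{equation}\label{eq_complete}
3(X|Y)=\sum_j\bigl((X|w_j)(Y|w_j')+(X|w_j')(Y|w_j)\bigr)\qquad(X,Y\in\Pp).
\end{equation}
Moreover, for $v\in V_a$ and $v'\in V_{a+1}$,
\begin{equation}\label{eq_coord}
(v\wedge v'|w_j)=\bx(v)_j\by(v')_j,\qquad (v\wedge v'|w_j')=-\by(v)_j\bx(v')_j .
\end{equation}

\begin{lm}\label{le_sums}
For all $v_1,v_2\in V_a$, $v\in V_b$ and $v'\in V_c$,
\begin{gather}
\Sm\bigl(\bx(v)\by(v)\,\bx(v')\by(v')\bigr)=0,\label{eq_A}\\
\Sm\bigl(\by(v_1)\by(v_2)\,\bx(v)\bx(v')+\bx(v_1)\bx(v_2)\,\by(v)\by(v')\bigr)=0.
\label{eq_B}
\end{gather}
\end{lm}

\begin{proof}
Apply \eqref{eq_complete} and \eqref{eq_coord}, first with $X=Y=v\wedge v'$, and
then with $X=v'\wedge v_1$ and $Y=v_2\wedge v$. In both cases $(X|Y)=0$.
\end{proof}

\subsection{The axes}

Give the three-dimensional space $\Sym^2V_a$ the nondegenerate symmetric form
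\[
(vv',ww')=-\la v,w\ra\la v',w'\ra-\la v,w'\ra\la v',w\ra .
\]
Its isotropic vectors are the squares $v^2$. The components $u_j^a=x_j^ay_j^a$ of
the axes are unit vectors, and
\begin{equation}\label{eq_gamma}
\gamma_a(j,k):=(u_j^a,u_k^a)=p_as_a-q_ar_a=1-2q_ar_a=2p_as_a-1 .
\end{equation}
Let $P_a\subset\Sym^2V_a$ be the span of $u_1^a,\dots,u_6^a$, and let
$R_a\subset\F^6$ be the space of functions $j\mapsto(n,u_j^a)$ with
$n\in\Sym^2V_a$. Then $\dim R_a=\dim P_a$. The space $R_a$ contains the functions
$\gamma_a(j,\cdot)$, and it is spanned by the functions $\bx(v)\by(v)$ with
$v\in V_a$. So \eqref{eq_A} says that
\begin{equation}\label{eq_orth}
R_0,\ R_1,\ R_2\ \text{ are pairwise orthogonal in }\F^6 .
\end{equation}
Equivalently, $\sum_ju_j^b\otimes u_j^c=0$ for any two distinct indices $b,c$.

Three spaces of dimension up to three have little room to satisfy
\eqref{eq_orth}. The precise outcome is the following statement, whose proof is
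postponed to Section~\ref{sec_tech}.

\begin{pr}\label{pr_axes}
There are invertible elements $z_0,z_1,z_2\in\F^6$ such that:
\begin{itemize}
\item[a)] each $R_a$ has the basis $z_a,z_a^{-1}$;
\item[b)] each $z_a^2$ has six distinct coordinates;
\item[c)] $z_1^2=M_1(z_0^2)$ and $z_2^2=M_2(z_0^2)$ for some rational functions
$M_1,M_2$ of degree one;
\item[d)] $z_1z_2\,D(z_0^2)=N(z_0^2)$ for some polynomials $D,N$ of degree at
most one, not both zero.
\end{itemize}
\end{pr}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{te_Jordan}]
In dimension $6$ the traceless part has odd dimension, so it is not a direct sum
of planes. Dimensions $9$ and $27$ were treated in
Subsection~\ref{sub_gradings}. Suppose that $\J$ has an orthogonal decomposition,
and apply Proposition~\ref{pr_axes}.

Since $z_1z_2$ is invertible and $z_0^2$ takes six values, neither $D$ nor $N$ is
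zero. Squaring d) shows that $M_1M_2D^2-N^2$ vanishes at those six values. After
clearing denominators it is a polynomial of degree at most four. Hence
\[
M_1M_2=(N/D)^2
\]
as rational functions.

Suppose that $N/D$ is a constant $\kappa\ne0$. Then every coordinate of $z_1z_2$
is $\pm\kappa$. At least five are equal to $\kappa$, because $D$ has at most one
root. So $\Sm(z_1z_2)$ is $6\kappa$ or $4\kappa$, contrary to \eqref{eq_orth}.

Otherwise $N/D$ has degree one. Then $M_1M_2$ has a double zero and a double pole
on the projective line, so $M_2$ has the same zero and the same pole as $N/D$.
Thus $M_2=\kappa N/D$ with $\kappa\ne0$. As $N$ and $D$ have no common root,
$D(z_0^2)$ is invertible by d). We get $z_2^2=\kappa z_1z_2$, and so
$\Sm(z_2z_1^{-1})=6\kappa$. This again contradicts \eqref{eq_orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te_Lie}]
Combine Proposition~\ref{pr_reduction} with Theorem~\ref{te_Jordan}.
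\end{proof}

\begin{re}
Together with the constructions in \cite{KT}, Theorem~\ref{te_Lie} shows that a
complex simple Lie algebra of rank at most four has an orthogonal decomposition
if and only if it is not $\spl_6$.
\end{re}

\begin{re}
For $\F=\mathbb C$, the algebra $\J$ is the complexification of the algebra of
Hermitian $3\times3$ quaternionic matrices. An orthonormal basis of $\mathbb H^3$
gives a frame, and $(e|e')$ is the squared modulus of the inner product of the
corresponding unit vectors. Seven mutually unbiased bases would give an
orthogonal decomposition of $\J$. Therefore $\mathbb H^3$ has at most six.
\end{re}

\begin{re}
No orthogonal decomposition of $\sll_6(\mathbb C)$ has all its summands invariant
under $X\mapsto-X^*$. Otherwise their fixed parts would be seven orthogonal toral
subalgebras with sum $\spl_6$. Each has dimension at most three, so all of them
would be Cartan subalgebras of $\spl_6$.
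\end{re}

\section{Technical proofs}\label{sec_tech}

We now prove Proposition~\ref{pr_axes}, keeping the notation of
Section~\ref{sec_desc}. Over a real field the spaces $P_a$ and $R_a$ would carry
definite forms. Over $\F$ we have to exclude degenerate forms as well.

\subsection{Axes with a common factor}

\begin{lm}\label{le_common}
No nonzero isotropic vector of $\Sym^2V_a$ is orthogonal to $P_a$. Consequently
$\dim P_a\ge2$, and the form on $P_a$ is nondegenerate.
\end{lm}

\begin{proof}
Suppose that $\bx(v_1)\by(v_1)=0$ for some $0\ne v_1\in V_a$. After swaps and
rescalings, $x_j^a=v_1$ for every $j$. Choose $v_2$ with $\la v_1,v_2\ra=1$ and
write $y_j^a=v_2+t_jv_1$. For any $j,k$ we have $q_a=0$ and $r_a=t_j-t_k$. By
\eqref{eq_q}, $q_br_c=-q_cr_a$ and $q_cr_b=-q_br_a$. Multiplying, and using
\eqref{eq_gamma},
\begin{equation}\label{eq_borel}
\tfrac14\bigl(1-\gamma_b(j,k)\bigr)\bigl(1-\gamma_c(j,k)\bigr)
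=q_bq_c\,(t_j-t_k)^2 .
\end{equation}

Sum this identity over $j$ and $k$. The constant function $1=\gamma_a(j,\cdot)$
lies in $R_a$, so by \eqref{eq_orth} the left side has sum $36/4=9$.

On the other hand, $\bx(v_1)=0$, $\by(v_1)=1$ and $\by(v_2)=-t$. So \eqref{eq_B},
for the pairs $v_1,v_1$ and $v_1,v_2$, gives
\[
\Sm\bigl(\bx(v)\bx(v')\bigr)=\Sm\bigl(t\,\bx(v)\bx(v')\bigr)=0
\qquad(v\in V_b,\ v'\in V_c).
\]
Taking $v=x_j^b$ and $v'=x_j^c$, we get $\sum_kq_bq_c=\sum_kt_kq_bq_c=0$ for each
$j$. Since $q_bq_c$ is symmetric in $j$ and $k$, the right side of
\eqref{eq_borel} has sum zero. This is a contradiction.

Thus $P_a^\perp$ contains no nonzero isotropic vector. As $\F$ is algebraically
closed, $P_a^\perp$ is zero or a nondegenerate line.
\end{proof}

\subsection{Coplanar axes}\label{sub_planar}

Call the index $a$ \emph{planar} if $\dim P_a=2$. In that case
Lemma~\ref{le_common} provides a symplectic basis $\epsilon_a,\delta_a$ of $V_a$
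whose product $\epsilon_a\delta_a$ is orthogonal to $P_a$. This orthogonality and
the relations $\la x_j^a,y_j^a\ra=1$ read
\[
\bx(\epsilon_a)\by(\delta_a)+\bx(\delta_a)\by(\epsilon_a)=0,\qquad
\bx(\epsilon_a)\by(\delta_a)-\bx(\delta_a)\by(\epsilon_a)=1 .
\]
Hence $\alpha_a=\bx(\epsilon_a)$ and $\beta_a=\bx(\delta_a)$ are invertible in
$\F^6$. Put
\[
m_a=\alpha_a\beta_a,\qquad z_a=\alpha_a/\beta_a ,
\]
and let $v\mapsto\bar v$ be the involution of $V_a$ which negates $\epsilon_a$
and fixes $\delta_a$. Then
\begin{equation}\label{eq_planar}
\bx(\bar v)=2m_a\,\by(v)\qquad(v\in V_a).
\end{equation}

The plane $P_a$ has the basis $\epsilon_a^2,\delta_a^2$, and the products of
$u_j^a$ with these vectors are $z_a(j)$ and $-z_a(j)^{-1}$. So $z_a,z_a^{-1}$ is
a basis of $R_a$, and $u_j^a=\pm u_k^a$ if and only if $z_a(j)=\pm z_a(k)$, with
the same sign. We also have
\begin{equation}\label{eq_qr}
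q_a=\beta_a(j)\beta_a(k)\bigl(z_a(j)-z_a(k)\bigr),\qquad
r_a=-\frac{q_a}{4m_a(j)m_a(k)} .
\end{equation}
Finally, \eqref{eq_B} with $v_1=\epsilon_a$ and $v_2=\delta_a$ becomes
\begin{equation}\label{eq_Bplanar}
\Sm\bigl(m_a^{-1}\bx(v)\bx(v')-4m_a\by(v)\by(v')\bigr)=0
\qquad(v\in V_b,\ v'\in V_c).
\end{equation}

\begin{lm}\label{le_bilinear}
If $b$ and $c$ are planar, there is a nonzero bilinear form on $P_b\times P_c$
which vanishes at all six pairs $(u_j^b,u_j^c)$.
\end{lm}

\begin{proof}
Let $X\in\Pp$ be the element with
\[
(X|w_j)=m_c(j)/m_b(j),\qquad (X|w_j')=m_b(j)/m_c(j)\qquad(j=1,\dots,6).
\]
For $v\in V_a$ and $v'\in V_b$, equations \eqref{eq_complete}, \eqref{eq_coord}
and \eqref{eq_planar} give
\[
3(X|v\wedge v')
=\Sm\Bigl(\frac{m_b}{m_c}\bx(v)\by(v')-\frac{m_c}{m_b}\by(v)\bx(v')\Bigr)
=\tfrac12\Sm\bigl(m_c^{-1}\bx(v)\bx(\bar v')-4m_c\by(v)\by(\bar v')\bigr).
\]
This vanishes by \eqref{eq_Bplanar} for the planar index $c$. Likewise, for
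$v\in V_c$ and $v'\in V_a$,
\[
3(X|v\wedge v')
=-\tfrac12\Sm\bigl(m_b^{-1}\bx(\bar v)\bx(v')-4m_b\by(\bar v)\by(v')\bigr)=0 .
\]
Therefore $X\in V_b\wedge V_c$.

Consider the bilinear form $B(v,v')=(X|v\wedge v')$ on $V_b\times V_c$. Its
determinant $\Delta$ in symplectic bases does not depend on those bases. Its
symmetric square is the form on $\Sym^2V_b\times\Sym^2V_c$ given by
\[
\Theta(v_1v_2,v_1'v_2')=B(v_1,v_1')B(v_2,v_2')+B(v_1,v_2')B(v_2,v_1').
\]
We have $B(x_j^b,y_j^c)=(X|w_j)$ and $B(y_j^b,x_j^c)=-(X|w_j')$, and the product
of these two numbers is $-1$. Hence
\[
\Theta(u_j^b,u_j^c)=\Delta+2B(x_j^b,y_j^c)B(y_j^b,x_j^c)=\Delta-2
\]
for every $j$. The sum over $j$ is zero by \eqref{eq_orth}. So $\Delta=2$, and
$\Theta$ vanishes at the six pairs. As $\Delta\ne0$, the form $\Theta$ is a
nondegenerate pairing of three-dimensional spaces, and it cannot vanish on the
product of two planes.
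\end{proof}

\subsection{Repeated axes}

\begin{lm}\label{le_repeated}
If $(u_k^b,u_k^c)=\pm(u_j^b,u_j^c)$ for some $k\ne j$, then
$\gamma_b(j,\cdot)=\gamma_c(j,\cdot)$. In particular $R_b\cap R_c\ne0$.
\end{lm}

\begin{proof}
After a swap of the frame $k$ the sign is $+$. After a rescaling, $x_k^b=x_j^b$,
$y_k^b=y_j^b$, $x_k^c=\varphi x_j^c$ and $y_k^c=\varphi^{-1}y_j^c$ for some
$\varphi\in\F^*$. Equations \eqref{eq_p} for $j,k$ become
\[
p_a+\varphi+\varphi^{-1}s_a=0,\qquad s_a+\varphi^{-1}+\varphi p_a=0 ,
\]
whence $\varphi^3=1$. A further rescaling by cube roots of unity gives
$\varphi=1$. The frames $j$ and $k$ now have the same bases in $V_b$ and in
$V_c$.

Let $l\ne j,k$. Regard \eqref{eq_q} and \eqref{eq_p} for the pair $j,l$ as linear
systems in the unknowns $q_a,r_a$ and $p_a,s_a$ respectively. The pair $k,l$
gives the same two systems. Their determinants are, up to sign,
\[
q_br_b-q_cr_c\qquad\text{and}\qquad p_bs_b-p_cs_c ,
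\]
and both equal $\pm\frac12(\gamma_b(j,l)-\gamma_c(j,l))$ by \eqref{eq_gamma}. If
this number were nonzero, the vectors $x_j^a,y_j^a$ would have the same products
with the basis $x_l^a,y_l^a$ as the vectors $x_k^a,y_k^a$. The frames $j$ and $k$
would then coincide. So $\gamma_b(j,l)=\gamma_c(j,l)$. For $l=j$ and $l=k$ both
sides are $1$.
\end{proof}

\begin{lm}\label{le_disjoint}
If $b$ and $c$ are planar, then $R_b\cap R_c=0$.
\end{lm}

\begin{proof}
Let $0\ne\nu\in R_b\cap R_c$. By \eqref{eq_orth}, $\nu$ is orthogonal to $R_b$
and to $R_c$. It is not proportional to $z_b^{\pm1}$ or $z_c^{\pm1}$, since
$\Sm(1)\ne0$. So in each of the planes $P_b,P_c$ it is given by the product with
a non-isotropic vector. After scaling $\nu$, there are orthonormal coordinates in
these planes in which
\[
u_j^b=(f_j,\nu_j),\qquad u_j^c=(g_j,\kappa\nu_j),\qquad\kappa\ne0 .
\]
Thus $f\in R_b$, $g\in R_c$, and
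\begin{equation}\label{eq_quadrics}
f^2+\nu^2=g^2+\kappa^2\nu^2=1,\qquad \Sm(f^2)=\Sm(g^2)=6,\qquad \Sm(fg)=0 .
\end{equation}
By Lemma~\ref{le_bilinear} there is a relation
\begin{equation}\label{eq_theta}
\theta_1fg+\theta_2f\nu+\theta_3g\nu+\theta_4\nu^2=0
\end{equation}
with scalars $\theta_i$ not all zero.

Put $\xi_j=(f_j,g_j,\nu_j)\in\F^3\setminus\{0\}$. Suppose that $\xi_k=\pm\xi_j$
for some $k\ne j$. By Lemma~\ref{le_repeated}, the function
$\gamma_b(j,\cdot)=f_jf+\nu_j\nu$ lies in $R_c$. It is then orthogonal to $f$, so
$6f_j=0$. In the same way $g_j=0$. We have shown that
\begin{equation}\label{eq_implication}
\xi_k=\pm\xi_j\text{ with }k\ne j\quad\Longrightarrow\quad
f_j=g_j=0\ \text{ and }\ \kappa^2=1 .
\end{equation}

\emph{Case $\kappa^2\ne1$.} The twelve points $\pm\xi_j$ are distinct by
\eqref{eq_implication}. The first two equations in \eqref{eq_quadrics}, once
homogenized, span a pencil of diagonal quadrics in $\mathbb P^3$ with four
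distinct singular members. They therefore define a smooth irreducible curve of
degree four, and they generate its ideal. The quadric \eqref{eq_theta} has no
terms in $f^2$ or $g^2$, so it does not belong to the pencil. By B\'ezout's
theorem it meets the curve in at most eight points, a contradiction.

\emph{Case $\kappa^2=1$.} Now $g_j=\pm f_j$ for each $j$. Let
$E_\pm=\{j\mid g_j=\pm f_j\ne0\}$, which is the support of $f\pm g$. This
function is nonzero, because $\Sm(f(f\pm g))=6$. It is orthogonal to $R_a$, and
no $u_j^a$ is zero, so its support is not a single index. Hence $E_+$ and $E_-$
have at least two elements each.

For $j\in E_\pm$, the ratio $(f_j:\nu_j)$ is a root of the binary form
\[
\Phi_\pm(f,\nu)=\pm\theta_1f^2+(\theta_2\pm\theta_3)f\nu+\theta_4\nu^2 .
\]
By \eqref{eq_quadrics} and \eqref{eq_implication}, different elements of the same
set $E_\pm$ give different roots, all with $f\ne0$. If one of the forms
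$\Phi_\pm$ were zero, the other would be a nonzero multiple of $f\nu$, which has
only one root with $f\ne0$. So both forms are nonzero, and $|E_+|=|E_-|=2$. The
remaining two indices have $f_j=g_j=0$. By \eqref{eq_theta} this makes $(0:1)$ a
third root of $\Phi_+$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{pr_axes}}

a) Let $d_a$ be the rank of the form $\Sm(fg)$ on $R_a$. If $f,g,h\in R_a$ are
the coordinates of the vectors $u_j^a$ in an orthonormal basis of $\Sym^2V_a$,
then $\Sm(f^2+g^2+h^2)=6$. So $d_a\ge1$.

Let $K$ be the radical of $R=R_0+R_1+R_2$. By \eqref{eq_orth}, $K$ contains the
radical of each $R_a$, and the form on $R$ has rank $d_0+d_1+d_2$. Since
$K\subset R^\perp$,
\[
d_0+d_1+d_2+2\dim K\le6 .
\]
If $K\ne0$, then $\dim K=1$ and two of the ranks are equal to $1$. By
Lemma~\ref{le_common}, the corresponding two spaces $R_a$ have dimension exactly
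two and contain $K$. This contradicts Lemma~\ref{le_disjoint}.

So $K=0$ and $d_a=\dim R_a\ge2$ for all $a$. Hence all three indices are planar,
and we take the elements $z_a$ of Subsection~\ref{sub_planar}. The proofs of b)
and c) hold for any choice of the bases $\epsilon_a,\delta_a$ made there.

\smallskip
b) Suppose that $z_a(j)^2=z_a(k)^2$ with $j\ne k$. After a swap,
$z_a(j)=z_a(k)$, so $q_a=r_a=0$ by \eqref{eq_qr}. Then \eqref{eq_q} gives
$q_br_c=0$. By \eqref{eq_qr} again, $z_b(j)=z_b(k)$ or $z_c(j)=z_c(k)$. The axes
of the frames $j$ and $k$ thus agree in two components. This is impossible by
Lemmas~\ref{le_repeated} and~\ref{le_disjoint}.

\smallskip
c) Let $i\in\{1,2\}$. Write the relation of Lemma~\ref{le_bilinear} for the
indices $0$ and $i$ in terms of $z_0^{\pm1}$ and $z_i^{\pm1}$, and multiply it by
$z_0z_i$. We obtain
\[
\theta_1z_0^2z_i^2+\theta_2z_0^2+\theta_3z_i^2+\theta_4=0
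\]
with scalars not all zero. If $\theta_1\theta_4=\theta_2\theta_3$, the left side
is a product of two nonzero polynomials of degree at most one, in $z_0^2$ and in
$z_i^2$ respectively. By b) each factor vanishes at no more than one of the six
indices, which is absurd. So $\theta_1\theta_4\ne\theta_2\theta_3$. Then
$\theta_1z_0^2+\theta_3$ is invertible, and
\[
z_i^2=-\frac{\theta_2z_0^2+\theta_4}{\theta_1z_0^2+\theta_3}
\]
is a rational function of degree one in $z_0^2$.

\smallskip
d) Put
\[
\phi_\pm=\frac1{m_0}\pm\frac{m_0}{m_1m_2}\in\F^6 .
\]
These two elements are not both zero. Replacing $\epsilon_2,\delta_2$ by
$\delta_2,-\epsilon_2$ changes the sign of $m_2$ and exchanges them, so we may
assume that $\phi_+\ne0$.

Apply \eqref{eq_B} with $a=0$, and eliminate $\by$ by means of
\eqref{eq_planar}. Take first $v_1=v_2\in\{\epsilon_0,\delta_0\}$, with $(v,v')$
equal to $(\epsilon_1,\epsilon_2)$ or $(\delta_1,\delta_2)$. This gives
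\[
\Sm(\alpha_1\alpha_2\,z_0^{\pm1}\phi_+)=\Sm(\beta_1\beta_2\,z_0^{\pm1}\phi_+)=0 .
\]
Take next $(v_1,v_2)=(\epsilon_0,\delta_0)$, with $(v,v')$ equal to
$(\epsilon_1,\delta_2)$ or $(\delta_1,\epsilon_2)$. This gives
\[
\Sm(\alpha_1\beta_2\,\phi_+)=\Sm(\beta_1\alpha_2\,\phi_+)=0 .
\]
So the nonzero vector $\beta_1\beta_2\phi_+\in\F^6$ is orthogonal to the six
vectors
\[
z_1,\quad z_2,\quad z_0,\quad z_0^{-1},\quad z_1z_2z_0,\quad z_1z_2z_0^{-1}.
\]
These are therefore linearly dependent. Write a nontrivial relation as
\[
\lambda_1z_1+\lambda_2z_2+z_1z_2L=L',\qquad
\lambda_1,\lambda_2\in\F,\quad L,L'\in R_0 .
\]
Multiply it by $z_1^{-1}$ and apply $\Sm$. By \eqref{eq_orth} every term except
the first vanishes, so $6\lambda_1=0$. In the same way $\lambda_2=0$. Hence
$z_1z_2L=L'$ with $L,L'$ not both zero. Multiplication by $z_0$ gives d).
\qed

\end{document}
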